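# Cut-elimination beyond cyclic proofs for first-order logic with inductive definitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cyclic proof describes an infinite proof that is a regular tree. For first-order logic with inductive definitions, cut cannot be eliminated from such proofs. It has been asked whether a larger class of infinite proofs has cut-elimination, and whether proofs generated by recursion schemes prove more than cyclic proofs. This paper answers both questions. Every cyclic proof can be turned into a proof generated by a recursion scheme in which all cuts are atomic, and in general no effective class of proofs can remove the remaining cuts. For arithmetic, we study a system of recursion schemes that includes cyclic proofs and has decidable proof checking. Without cut it proves exactly the theorems of Peano arithmetic, which is what cyclic proofs prove with cut. With cut it proves exactly the first-order theorems of $\mathsf{ACA}$.

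## 1 Introduction

A proof by infinite descent is a possibly infinite derivation in which every infinite path unfolds some inductive formula infinitely often. The system $\mathtt{LKID}^\omega$ formalizes such proofs for first-order logic with inductive definitions, and it is complete without cut [7]. Its regular proofs form the cyclic proof system $\mathtt{CLKID}^\omega$. They are finite objects that a machine can check, and so they are used in inductive theorem provers [6].

Regularity has two costs. The first is cut-elimination. Oda, Brotherston and Tatsuta [16] showed that it fails in $\mathtt{CLKID}^\omega$, following a result for separation logic [10]. The second is strength. Over arithmetic, cyclic proofs prove only the theorems of Peano arithmetic $\mathsf{PA}$ [4, 20].

Two problems have therefore been posed about systems between $\mathtt{CLKID}^\omega$ and $\mathtt{LKID}^\omega$. The conclusion of [16] asks for such a system with cut-elimination. The conclusion of [7] asks whether proofs generated by pushdown automata or recursion schemes, with a trace condition that is still decidable, are more powerful than regular proofs.

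This paper solves the first problem, and the second for recursion schemes. For arbitrary inductive definitions, the limit of cut-elimination is exactly the atomic cut (Theorem 4.2).

- Every cyclic proof can be transformed into a proof that is generated by a recursion scheme and has only atomic cuts.
- There are inductive definitions for which no effective subsystem of $\mathtt{LKID}^\omega$ including $\mathtt{CLKID}^\omega$ has cut-elimination. Here "effective" only requires that the proofs can be enumerated with their conclusions, and that one can decide which rules a proof uses.

We also define a system $\mathtt{RLKID}^\omega$ of recursion schemes, which includes $\mathtt{CLKID}^\omega$ and has decidable proof checking. We determine its strength over arithmetic (Theorem 4.3).

- Without cut, it proves exactly what $\mathtt{CLKID}^\omega$ proves with cut. Thus over arithmetic even the atomic cuts can be removed.
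- With cut, it proves exactly the first-order theorems of $\mathsf{ACA}$, the second-order theory of arithmetical comprehension with full induction. In particular it proves the consistency of $\mathsf{PA}$.

Our schemes take terms and formulas as parameters. Some parameters are necessary: by Rabin's regularity theorem [19], a proof containing only finitely many distinct sequents can be replaced by a regular one.

Several earlier works are close to ours. Das [8] showed that cyclic proofs containing only $\Sigma_n$ formulas stay within $\mathrm I\Sigma_{n+1}$, so regular proofs of bounded logical complexity do not reach $\mathsf{PA}$. Afshari, Hetzl and Leigh [2] associate recursion schemes with first-order proofs, and Afshari, Enqvist and Leigh [1] extend this to cyclic proofs. Their schemes compute Herbrand expansions. Ours generate whole proofs of arbitrary sequents, which must satisfy the trace condition. Leitsch, Lolić and Mahler [14] translate a class of cyclic proofs into schemata describing sequences of finite proofs.

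We borrow several techniques. Our tokens follow Pfenning's representation of sequents [18]. Lemma 4.5 uses the idea of normalization by evaluation and algebraic cut-elimination [3, 5]. Call chains are a form of the call sequences of [12]. Lemma 4.11 is the Ramsey argument of size-change termination [13]. Our certificates specialize the intersection types of Kobayashi and Ong [11]. We prove their properties directly, since one direction is needed inside $\mathsf{ACA}_0$.

Section 2 fixes the language. Section 3 defines the proof systems. Section 4 proves the main theorems. Section 5 concludes.

## 2 Language

We use the language of [7, 16]. Predicate symbols are *ordinary* or *inductive*. An *inductive definition set* $\Phi$ is a finite set of *productions* $P\bar t\Leftarrow\alpha_1,\dots,\alpha_m$, where $P$ is inductive and each $\alpha_i$ is an atom with a predicate symbol. A *standard model* interprets the inductive predicates by the least relations closed under the productions.

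Formulas are built from atoms, including equations, by $\neg,\wedge,\vee,\to,\exists,\forall$. We identify expressions that differ only in the names of bound variables. The *depth* of a formula is the nesting depth of its connectives and quantifiers. A *sequent* $\Gamma\vdash\Delta$ is a pair of finite sets of formulas.

In descriptions of proofs, formulas may also contain atoms $X\bar t$, where $X$ is a *predicate variable*. An *abstract* $\lambda\bar x.A$ may be substituted for $X$.

**Definition 2.1 (Arithmetical sequent).** The language of arithmetic has the function symbols $0,s,+,\times$ and one inductive predicate $N$, with the productions $N0$ and $Nsx\Leftarrow Nx$. Let $\mathrm{Ar}$ consist of the axioms of Robinson arithmetic and $\forall x\,Nx$. A sequent $S=(\Gamma\vdash\Delta)$ of this language is *arithmetical* if $\mathrm{Ar}\subseteq\Gamma$. We write $S^\flat$ for the universal closure of $\bigwedge\Gamma\to\bigvee\Delta$ with each $Nt$ replaced by $t=t$.

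The second-order theory $\mathsf{ACA}$ consists of Robinson's axioms, induction for all second-order formulas, and the comprehension axioms $\exists X\forall x(Xx\leftrightarrow B)$, where $B$ contains neither $X$ nor second-order quantifiers. The theory $\mathsf{ACA}_0$ restricts induction to sets. A *satisfaction class* is a relation between codes of formulas and assignments that obeys Tarski's clauses. It treats every $Nt$ as true.

**Fact 2.2** (see [9, 21]).

1. $\mathsf{ACA}_0$ is conservative over $\mathsf{PA}$ and proves Ramsey's theorem for pairs.
2. For each $d$, $\mathsf{ACA}_0$ proves that the formulas of depth at most $d$ have a satisfaction class.
3. Provably in $\mathsf{ACA}$, some second-order formula defines a satisfaction class for all first-order formulas. Moreover, $\mathsf{ACA}$ proves the consistency of $\mathsf{PA}$.

## 3 Proof systems for first-order logic with inductive definitions

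This section recalls $\mathtt{LKID}^\omega$ and $\mathtt{CLKID}^\omega$, and then defines $\mathtt{RLKID}^\omega$.

### 3.1 Inference rules

The rules are those of [7, 16]. They include (Axiom), (Weak), (Cut), the logical rules of LK with shared contexts, and the axiom (= R) with conclusion $\Gamma\vdash t=t,\Delta$. They also include

$$
\frac{\Gamma\vdash\Delta}{\Gamma[\theta]\vdash\Delta[\theta]}\ (\text{Subst})
\qquad
\frac{\Gamma[x:=u,y:=t]\vdash\Delta[x:=u,y:=t]}{\Gamma[x:=t,y:=u],\,t=u\vdash\Delta[x:=t,y:=u]}\ (=\text{L}).
$$

There are two rules for an inductive predicate $P$.

- For an instance $P\bar u\Leftarrow\beta_1,\dots,\beta_m$ of a production, ($P$ R) infers $\Gamma\vdash P\bar u,\Delta$ from the sequents $\Gamma\vdash\beta_j,\Delta$.
- (Case $P$) has the conclusion $\Gamma,P\bar u\vdash\Delta$. For each production $P\bar t\Leftarrow\alpha_1,\dots,\alpha_m$, with its variables renamed to fresh eigenvariables, it has the premise $\Gamma,\bar u=\bar t,\alpha_1,\dots,\alpha_m\vdash\Delta$. The inductive atoms among the $\alpha_i$ are the *case-descendants* of $P\bar u$.

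### 3.2 Infinitary and cyclic proofs

**Definition 3.1 (Trace).** Let $\alpha$ and $\beta$ be inductive atoms in the antecedents of the conclusion and of a premise of an inference. They form a *trace pair* in the following cases.

1. For (Subst), $\alpha\equiv\beta[\theta]$.
2. For (= L), $\alpha\equiv\gamma[x:=t,y:=u]$ and $\beta\equiv\gamma[x:=u,y:=t]$ for some $\gamma$.
3. For any other rule, $\alpha\equiv\beta$.
4. For (Case $P$), $\alpha$ is principal and $\beta$ is a case-descendant. Such a pair is *progressing*.

A *trace* along a path is a sequence of atoms in which consecutive members form trace pairs.

A *pre-proof* is a possibly infinite derivation tree without open leaves. It is an $\mathtt{LKID}^\omega$ *proof* if it satisfies the *global trace condition*: every infinite path has a tail with a trace that progresses infinitely often. These proofs are sound for standard models [7].

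A $\mathtt{CLKID}^\omega$ *proof* is a finite derivation tree in which each open leaf (*bud*) is assigned an inner node with the same sequent (*companion*), such that the tree-unfolding is an $\mathtt{LKID}^\omega$ proof.

### 3.3 Recursive proof system $\mathtt{RLKID}^\omega$

A scheme is a typed recursive program that outputs a derivation. At each node it handles an explicit list of formulas. The other formulas of the sequent lie in a store, and the program refers to them by tokens.

**Definition 3.2 (Type).** Token types $\kappa$ and types $\sigma$ are defined by

$$
\kappa::=\mathsf L(A)\mid\mathsf R(A),\qquad
\sigma::=[\Gamma\vdash\Delta]\mid\sigma\to\sigma\mid\kappa\to\sigma\mid\forall x\,\sigma\mid\forall X\,\sigma,
$$

where $\Gamma,\Delta$ are finite lists of formulas. The types $[\Gamma\vdash\Delta]$ are *ground*.

A *parameter* is an individual variable, a predicate variable, a *token* (a variable of a token type), or a *proof variable* (a variable of a type $\sigma$). Every type can be written $\Pi\bar\xi.[\Gamma\vdash\Delta]$ for a list $\bar\xi$ of parameters.

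An *applicative term* is a proof variable or a typed symbol, called a *nonterminal*, applied to zero or more arguments. The arguments are individual terms, abstracts, tokens or applicative terms, as the type requires. Application to an individual term or an abstract substitutes it in the type.

**Definition 3.3 (Step).** A *step* in a context $\bar\xi$ has a conclusion $[\Gamma\vdash\Delta]$ and premises $\Pi\bar\eta_j.[\Gamma_j\vdash\Delta_j]$ for $1\le j\le m$, all with free variables in $\bar\xi$. There are two kinds.

1. In a *rule step*, the lists read as sets form an instance of an inference rule, with predicate variables treated as ordinary predicate symbols. The list $\bar\eta_j$ consists of the eigenvariables of the $j$th premise. For (Subst) it is the domain of the substitution.
2. In a *move*, $m=1$ and $\bar\eta_1$ consists of tokens. If $A$ is in $\Gamma_1$, or $\bar\eta_1$ has a token of type $\mathsf L(A)$, then $A$ is in $\Gamma$ or $\bar\xi$ has a token of type $\mathsf L(A)$. The same holds for $\Delta_1,\Delta$ and $\mathsf R$.

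**Definition 3.4 (Scheme).** A *scheme* has finitely many nonterminals with closed types. Each nonterminal $F:\Pi\bar\xi.[\Gamma\vdash\Delta]$ has one equation

$$F\,\bar\xi=J(\lambda\bar\eta_1.M_1,\dots,\lambda\bar\eta_m.M_m).$$

Here $J$ is a step as above, and $M_j$ is an applicative term of type $[\Gamma_j\vdash\Delta_j]$ in the context $\bar\xi\bar\eta_j$. There is a start symbol $F_0:\forall\bar x.[S]$, and $S$ is the *conclusion* of the scheme.

**Definition 3.5 (Generated tree).** Each node carries a term of a ground type $[\Gamma\vdash\Delta]$ and a finite set of tokens, its *store*. Its sequent is $\Gamma\vdash\Delta$, with $A$ added on the left for each stored token of type $\mathsf L(A)$, and on the right for each of type $\mathsf R(A)$.

The root carries $F_0\bar x$ and the empty store. If a node carries $F\bar K$, its $j$th child carries $M_j[\bar\xi:=\bar K]$, where $\bar\eta_j$ is renamed to fresh names. The tokens in $\bar\eta_j$ are added to the store. The rule at the node is that of $J$, or (Weak) if $J$ is a move.

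**Lemma 3.6.** The generated tree is a pre-proof of $S$. Trace pairs of rule steps instantiate to trace pairs of the tree. An inductive atom stored on the left forms a trace pair with itself at every later inference.

*Proof.* Substitution preserves typing. Hence, by induction on height, each node carries a fully applied nonterminal with no proof variables or predicate variables, and all its tokens are in the store. By Definition 3.3 (2), a move then gives an instance of (Weak).

Rule instances and trace pairs are preserved when terms and abstracts are substituted for the parameters. They are also preserved when the stored formulas are added as side formulas. This is because the eigenvariables, the domain of a substitution, and the variables $x,y$ of (= L) can all be taken fresh. For the same reason the stored formulas are unchanged by every inference. ∎

For each pair $(F,j)$ we define a bipartite graph $g_{F,j}$. It has an edge from position $a$ of $\Gamma$ to position $b$ of $\Gamma_j$ if the formulas there form a trace pair of $J$. For a move, this means that they are the same inductive atom. The edge is *strict* if the pair is progressing.

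A path of the generated tree spells a word over the letters $(F,j)$. A *tracked trace* of an infinite word is an infinite sequence of consecutive edges in the graphs along some tail. It is *progressing* if infinitely many of its edges are strict.

**Definition 3.7 ($\mathtt{RLKID}^\omega$ proof).** A scheme is an $\mathtt{RLKID}^\omega$ *proof* if every infinite path of its tree has a progressing tracked trace. It is *cut-free* if it has no (Cut) step. It is *bounded* if no cut formula contains a predicate variable.

By Lemma 3.6, an $\mathtt{RLKID}^\omega$ proof generates an $\mathtt{LKID}^\omega$ proof. Tracking confines traces to boundedly many positions, so the trace condition remains an $\omega$-regular property of paths.

Now erase all individual terms, abstracts and tokens, and replace every ground type by $o$. The result is a simply typed recursion scheme in the usual sense, which we call the *skeleton*. It generates the same tree, labelled only by steps. We write its rules as $F\xi_1\cdots\xi_n\to B_{F,j}$, where $B_{F,j}$ is the erasure of $M_j$. By Ong's theorem [17], the monadic second-order theory of such a tree is decidable, uniformly in the scheme.

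**Proposition 3.8.** Every $\mathtt{CLKID}^\omega$ proof gives a bounded $\mathtt{RLKID}^\omega$ proof that generates its tree-unfolding, up to renaming variables at each node.

*Proof.* Let $\bar x$ list all variables of the proof. For an inner node $\nu$ with sequent $S_\nu$ and inference $J_\nu$, take $F_\nu:\forall\bar x.[S_\nu]$ with

$$F_\nu\,\bar x=J_\nu(\lambda\bar y_1.F_{\nu_1}\bar x,\dots,\lambda\bar y_m.F_{\nu_m}\bar x).$$

Here $\nu_j$ is the $j$th child of $\nu$, or its companion if that child is a bud. The bound variables $\bar y_j$ shadow their namesakes in $\bar x$. The store stays empty, so all traces are tracked. ∎

### 3.4 Expressions and call chains

We shall write equations $F\bar\xi=E$ in which $E$ is an *expression*. Expressions are built from proof variables and nonterminals by application, $\lambda$-abstraction over parameters, and steps.

Such equations become a scheme by $\lambda$-lifting. Each occurrence of a step or an abstraction gets an *auxiliary* nonterminal $G$ and is replaced by $G\bar\zeta$, where $\bar\zeta$ lists all parameters in scope. Write $E^\circ$ for the result, and $\mathrm{id}$ for a move whose premise equals its conclusion.

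- The original equation becomes $F\bar\xi=\mathrm{id}(E^\circ)$.
- A step $J(\lambda\bar\eta_j.E_j)_j$ gives the equation $G\bar\zeta=J(\lambda\bar\eta_j.E_j^\circ)_j$.
- An abstraction $\lambda\xi.E'$ gives $G\,\bar\zeta\,\xi\,\bar\zeta'=\mathrm{id}(E'^\circ\bar\zeta')$, where $\bar\zeta'$ lists the further parameters needed to reach a ground type.

Consider an infinite path whose nodes carry $M_0,M_1,\dots$. We say that $u$ *calls* $v$ if the head of $M_v$ is a copy of a nonterminal occurrence written in the right-hand side used to pass from $M_u$ to $M_{u+1}$.

**Lemma 3.9.** Every infinite path from the root has a *call chain*, that is, a sequence $0=v_0<v_1<\cdots$ in which each $v_i$ calls $v_{i+1}$.

*Proof.* We work in the skeleton. Mark each nonterminal occurrence with the time at which it was introduced and its place in the right-hand side. By recursion on simple types, call a closed marked term $U$ *good* if $UU_1\cdots U_n$ differs from every $M_t$ whenever it has type $o$ and all $U_i$ are good. An application of a good term to a good term is good.

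The start symbol $M_0$ is not good. Suppose that a marked nonterminal $G$ is not good. Then $M_v=G\bar U$ for some $v$ and some good $\bar U$. The term $M_{v+1}$ is not good, and it is built by application from $\bar U$ and nonterminals introduced at time $v$. Hence one of these nonterminals is not good. Repeating the argument gives the chain. ∎

**Remark 3.10.** In a lifted scheme, a call chain descends through the original expressions. From an original nonterminal $F$, it visits in order the abstractions and steps enclosing some occurrence of an original nonterminal $F'$, and then visits $F'$. The parameters keep their values during this descent, since each auxiliary nonterminal receives all of them.

The occurrence of $F'$ is a *tail call* if it is the head of an expression reached from the top through premises of steps only. In that case each nonterminal visited is already the head of the next term. The chain then runs through consecutive nodes of the path.

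**Example 3.11.** The counterexample of [16] is $\mathrm{Add}_2(x,y,z)\vdash\mathrm{Add}_1(x,y,z)$, with the productions

$$\mathrm{Add}_i(0,y,y),\qquad \mathrm{Add}_1(sx,y,sz)\Leftarrow\mathrm{Add}_1(x,y,z),\qquad \mathrm{Add}_2(sx,y,z)\Leftarrow\mathrm{Add}_2(x,sy,z).$$

It has a cut-free $\mathtt{RLKID}^\omega$ proof. Take $F$ of type

$$\forall Xxyz.\ \forall ab\big([\vdash X(a,b)]\to[\vdash X(sa,sb)]\big)\to[\vdash X(0,y)]\to[\mathrm{Add}_2(x,y,z)\vdash X(x,z)].$$

The equation for $F\,X\,x\,y\,z\,h\,p$ applies (Case $\mathrm{Add}_2$) and then (= L) steps. The first premise becomes $[\vdash X(0,y)]$ and is closed by $p$. The second becomes $[\mathrm{Add}_2(x',sy,z)\vdash X(sx',z)]$ and is closed by the tail call

$$F\ (\lambda ab.X(sa,b))\ x'\ (sy)\ z\ (\lambda ab.\,h\,(sa)\,b)\ (h\,0\,y\,p).$$

The start symbol calls $F$ with $X:=\lambda ab.\mathrm{Add}_1(a,y,b)$, and with $h,p$ given by the two right rules for $\mathrm{Add}_1$. By Lemma 3.9 and Remark 3.10, every infinite path eventually repeats the tail call. The $\mathrm{Add}_2$ atom then gives a progressing tracked trace.

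## 4 Cut-elimination and provability beyond $\mathtt{CLKID}^\omega$

This section proves our two main theorems.

**Definition 4.1 (Effective subsystem).** An *effective subsystem* of $\mathtt{LKID}^\omega$ is a family $(\mathcal D_e)_{e\in C}$ of $\mathtt{LKID}^\omega$ proofs indexed by a recursively enumerable set $C$. We require an algorithm that, given $e\in C$, computes the conclusion of $\mathcal D_e$ and the set of rule names occurring in $\mathcal D_e$.

Any enumerable family of proofs with computable conclusions is effective if its trees of rule names have uniformly decidable monadic second-order theories. This covers regular trees, pushdown trees and trees of recursion schemes.

**Theorem 4.2.**

1. For every $\Phi$, every $\mathtt{CLKID}^\omega$ proof can be effectively transformed into a scheme that generates an $\mathtt{LKID}^\omega$ proof of the same sequent in which all cut formulas are atomic.
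2. There is a $\Phi$ with the following property. For every effective subsystem of $\mathtt{LKID}^\omega$, some sequent of atomic formulas is provable in $\mathtt{CLKID}^\omega$ but has no cut-free proof in the subsystem.

The cyclic proofs together with their transforms in (1) form an effective subsystem. It proves the same sequents as $\mathtt{CLKID}^\omega$, and atomic cuts suffice in it. By (2), this is optimal. The traces in (1) pass through the store, so those schemes need not be $\mathtt{RLKID}^\omega$ proofs.

**Theorem 4.3.** It is decidable whether a scheme is an $\mathtt{RLKID}^\omega$ proof. Moreover, let $S$ be an arithmetical sequent.

1. The following are equivalent:
   - (a) $S$ has a cut-free $\mathtt{RLKID}^\omega$ proof;
   - (b) $S$ has a bounded $\mathtt{RLKID}^\omega$ proof;
   - (c) $S$ is provable in $\mathtt{CLKID}^\omega$;
   - (d) $\mathsf{PA}$ proves $S^\flat$.
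2. $S$ is provable in $\mathtt{RLKID}^\omega$ if and only if $\mathsf{ACA}$ proves $S^\flat$.

Thus the bounded proofs form a subsystem that includes $\mathtt{CLKID}^\omega$, has decidable proof checking, and has cut-elimination for arithmetical sequents. The full system is strictly stronger than $\mathtt{CLKID}^\omega$, by Fact 2.2 (3) and Gödel's second incompleteness theorem.

### 4.1 The outline of the proof

Section 4.2 interprets formulas as types. An atom is interpreted as the claim that it can be stored on the left. A cut then becomes a function application, which produces no (Cut) in the generated tree. Section 4.3 applies this to cyclic proofs, and recovers their traces from call chains.

Section 4.4 gives provable sequents $S_n$ whose cut-free proofs all reveal whether a fixed machine halts on $n$.

Section 4.5 implements induction at any type by a loop with one tracked atom. This gives the lower bounds of Theorem 4.3. For the upper bounds, Section 4.6 shows that a path without a progressing tracked trace yields a finite certificate, provably in $\mathsf{ACA}_0$. Section 4.7 uses this to formalize soundness.

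### 4.2 Rules as axioms

We write $\bot$ for the type $[\ \vdash\ ]$ and ${\sim}\sigma$ for $\sigma\to\bot$. Put

$$A^{\mathsf L}={\sim}{\sim}\mathsf L(A),\qquad A^{\mathsf R}={\sim}{\sim}\mathsf R(A).$$

A *proposition* is a type built from $\bot$, the $A^{\mathsf L}$ and the $A^{\mathsf R}$ by $\to$, $\forall x$ and $\forall X$. We define $\wedge,\vee,\exists$ on propositions by their classical definitions. A proposition is *derivable* if it is the type of an expression.

For each proposition $\sigma$, induction on $\sigma$ gives a pure $\lambda$-term of type ${\sim}{\sim}\sigma\to\sigma$. Hence we may derive propositions by classical natural deduction, with $\forall X$ instantiated by arbitrary abstracts. We write $\Gamma^{\mathsf L}$ and $\Delta^{\mathsf R}$ for conjunctions over lists.

**Lemma 4.4.** Consider an instance of a rule other than (Subst), with conclusion $\Gamma\vdash\Delta$, premises $\Gamma_j\vdash\Delta_j$ and eigenvariables $\bar y_j$. Then

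$$\Gamma^{\mathsf L}\wedge\Delta^{\mathsf R}\to\bigvee_j\exists\bar y_j\,(\Gamma_j^{\mathsf L}\wedge\Delta_j^{\mathsf R})$$

is derivable without nonterminals, using only moves and this rule step.

*Proof.* Assume $\Gamma^{\mathsf L}$, $\Delta^{\mathsf R}$ and $k_j:\forall\bar y_j\,{\sim}(\Gamma_j^{\mathsf L}\wedge\Delta_j^{\mathsf R})$. We construct an expression of type $\bot$.

Apply each assumption ${\sim}{\sim}\kappa$ to an abstraction over a token of type $\kappa$. With these tokens in scope, a move reduces $\bot$ to $[\Gamma\vdash\Delta]$. Apply the rule step. In the $j$th premise, a move stores all the formulas and leaves the goal $\bot$. Each new token $e:\kappa$ gives $\lambda k.ke:{\sim}{\sim}\kappa$, so $k_j$ closes this goal. ∎

Let $A$ be a formula, possibly with second-order quantifiers. The proposition $A^*$ is obtained by replacing each atom $\alpha$ by $\alpha^{\mathsf L}$, and reading the connectives and quantifiers as those of propositions.

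**Lemma 4.5.** The following are derivable without nonterminals. In (1) and (2), $A$ has no second-order quantifiers.

1. $A^{\mathsf L}\to A^*$ and $A^{\mathsf R}\to{\sim}A^*$, without (Cut).
2. $A^*\to A^{\mathsf L}$, with a cut on $A$.
3. $(t=u)^{\mathsf L}\to(A[x:=t]^*\leftrightarrow A[x:=u]^*)$, without (Cut).

*Proof.* We use Lemma 4.4 throughout.

(1) We use induction on $A$. For an atom, the first claim is trivial and the second comes from (Axiom). The logical rules give

$$
\begin{array}{ll}
(\neg B)^{\mathsf L}\to B^{\mathsf R}, & (\neg B)^{\mathsf R}\to B^{\mathsf L},\\
(B\wedge C)^{\mathsf L}\to B^{\mathsf L}\wedge C^{\mathsf L}, & (B\wedge C)^{\mathsf R}\to B^{\mathsf R}\vee C^{\mathsf R},\\
(B\vee C)^{\mathsf L}\to B^{\mathsf L}\vee C^{\mathsf L}, & (B\vee C)^{\mathsf R}\to B^{\mathsf R}\wedge C^{\mathsf R},\\
(B\to C)^{\mathsf L}\to B^{\mathsf R}\vee C^{\mathsf L}, & (B\to C)^{\mathsf R}\to B^{\mathsf L}\wedge C^{\mathsf R},\\
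(\forall xB)^{\mathsf L}\to\forall x\,B^{\mathsf L}, & (\forall xB)^{\mathsf R}\to\exists x\,B^{\mathsf R},\\
(\exists xB)^{\mathsf L}\to\exists x\,B^{\mathsf L}, & (\exists xB)^{\mathsf R}\to\forall x\,B^{\mathsf R}.
\end{array}
$$

Each case follows from these and the induction hypothesis.

(2) A cut on $A$ gives $A^{\mathsf R}\vee A^{\mathsf L}$. By (1), $A^*$ excludes $A^{\mathsf R}$.

(3) For an atom, the two directions are two instances of (= L). The general case follows by induction on $A$. ∎

### 4.3 Reduction to atomic cuts

Fix a $\mathtt{CLKID}^\omega$ proof, and use $\bar x$, $S_\nu$ and $\nu_j$ as in Proposition 3.8. For $S_\nu=(A_1,\dots,A_p\vdash B_1,\dots,B_q)$, put

$$S_\nu^*=A_1^*\to\cdots\to A_p^*\to{\sim}B_1^*\to\cdots\to{\sim}B_q^*\to\bot.$$

Let $\alpha_1,\dots,\alpha_k$ be the inductive atoms among the $A_i$. We take a nonterminal

$$F_\nu:\forall\bar x.\ \mathsf L(\alpha_1)\to\cdots\to\mathsf L(\alpha_k)\to S_\nu^*.$$

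The hypotheses of $S_\nu^*$ include each ${\sim}{\sim}\mathsf L(\alpha_i)$. So there is an expression $W_\nu:\forall\bar x\,S_\nu^*$ that takes $\bar x$, obtains the tokens, and calls $F_\nu\bar x$.

The equation for $F_\nu$ derives $S_\nu^*$ according to the rule at $\nu$.

*Case 1: a logical rule, (Axiom), (Weak), (Cut) or (Subst).* The proposition $S_\nu^*$ follows by classical logic from the expressions $W_{\nu_j}\bar x$, with any eigenvariable abstracted. For (Subst) we use $W_{\nu_1}\bar x[\theta]$. No rule step is needed.

*Case 2: ($P$ R) or (= R).* Let $\beta$ be the principal atom and $\beta_j$ the atoms of the premises. Under the hypotheses of $S_\nu^*$, the expressions $W_{\nu_j}\bar x$ give each $\beta_j^{\mathsf L}$. Lemma 4.4 gives $\beta^{\mathsf R}\to\bigvee_j\beta_j^{\mathsf R}$, so Lemma 4.5 (1) gives ${\sim}\beta^{\mathsf R}$. A cut on the atom $\beta$ gives $\beta^{\mathsf L}$, which contradicts the hypothesis ${\sim}\beta^*$.

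*Case 3: (= L).* For each trace pair of the inference, choose a witness $\gamma$ as in Definition 3.1 (2). Obtain a token for $t=u$ from its hypothesis. By a move, make $t=u$ and the atoms $\gamma[x:=t,y:=u]$ explicit. Apply one (= L) step, and store the atoms $\gamma[x:=u,y:=t]$ by a second move. In the premise of this move, finish using $W_{\nu_1}\bar x$ and Lemma 4.5 (3).

*Case 4: (Case $P$).* Make the principal atom explicit by a move, and apply a (Case $P$) step with the eigenvariables of the given inference. In the $j$th premise, store the new equations and atoms by a move. Their tokens supply the missing hypotheses of $W_{\nu_j}\bar x$.

Finally, the start symbol stores the root sequent and finishes using Lemma 4.5 (1) and $W_{\mathrm{root}}\bar x$.

**Proposition 4.6.** This scheme generates an $\mathtt{LKID}^\omega$ proof with only atomic cuts.

*Proof.* Cut steps occur only in Case 2, and the scheme has no predicate variables. So all cut formulas of the tree are atomic. It remains to check the global trace condition.

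Take an infinite path and a call chain. By Remark 3.10, the chain visits $F_{\mu_0},F_{\mu_1},\dots$ at times $w_0<w_1<\cdots$, where $\mu_0,\mu_1,\dots$ is an infinite path through the cyclic proof. Let $\theta_i$ be the substitution for $\bar x$ given by the arguments of $F_{\mu_i}$ at time $w_i$.

Let $(\alpha,\beta)$ be a trace pair from $\mu_i$ to $\mu_{i+1}$. We claim that the generated tree has a trace from $\alpha[\theta_i]$ at time $w_i$ to $\beta[\theta_{i+1}]$ at time $w_{i+1}$, and that it progresses if the pair does.

By the type of $F_{\mu_i}$, the atom $\alpha[\theta_i]$ is in the store at time $w_i$. By Lemma 3.6, a trace may stay on it as long as we wish.

In Cases 1 and 2, and for a non-progressing pair in Case 4, we have $\beta[\theta_{i+1}]\equiv\alpha[\theta_i]$. For (Subst), this follows from the choice of the arguments $\bar x[\theta]$. Otherwise $\alpha\equiv\beta$, and $\theta_{i+1}$ differs from $\theta_i$ only on eigenvariables, which do not occur in $\alpha$. The constant trace proves the claim.

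In Case 3, and for a progressing pair in Case 4, the call of $F_{\mu_{i+1}}$ lies in the corresponding premise of the rule step. So the path enters that premise between $w_i$ and $w_{i+1}$. The trace stays on $\alpha[\theta_i]$ until this step, and then passes to $\beta[\theta_{i+1}]$, with progress in Case 4. The next move stores this atom, and the trace stays on it. This proves the claim.

Some tail of $\mu_0,\mu_1,\dots$ has an infinitely progressing trace. Concatenating the traces given by the claim yields one in the generated tree. ∎

### 4.4 Sequents that need atomic cuts

Fix a deterministic two-counter machine with initial state $q_0$ and halting state $h$. We choose it so that it is undecidable, given $n$, whether it halts from the configuration $(q_0,n,0)$ [15].

Take constants $0,c$ and unary function symbols $s,g$. Let $\Phi$ contain the following productions, the last one for every state $q$:

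$$N0,\qquad Nsx\Leftarrow Nx,\qquad Tc,\qquad Tgy\Leftarrow Ty,\qquad Hy,\qquad P_q(a,b,c).$$

It also contains

$$
\begin{array}{ll}
P_h(a,b,gy)\Leftarrow Hy, &\\
P_q(a,b,gy)\Leftarrow P_{q'}(sa,b,y) & \text{if } q \text{ increments the first counter and goes to } q',\\
P_q(0,b,gy)\Leftarrow P_{q'}(0,b,y) & \text{if } q \text{ tests it and goes to } q' \text{ on zero},\\
P_q(sa,b,gy)\Leftarrow P_{q''}(a,b,y) & \text{if } q \text{ tests it and, on nonzero, decrements and goes to } q'',
\end{array}
$$

and the symmetric productions for the second counter. The last argument of $P_q$ is a clock. Put

$$S_n=\big(Ty\vdash P_{q_0}(s^n0,0,y)\big).$$

**Lemma 4.7.** Each $S_n$ is provable in $\mathtt{CLKID}^\omega$.

*Proof.* Let $U_q$ be $Na,Nb,Ty\vdash P_q(a,b,y)$. Apply (Case $T$) and (= L). The first premise is closed by the production $P_q(a,b,c)$. The second is $Na,Nb,Ty'\vdash P_q(a,b,gy')$.

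If $q=h$, close it by ($P_h$ R) and ($H$ R). If $q$ is an increment, apply ($P_q$ R). If $q$ is a test, apply (Case $N$) to the tested counter, then (= L) and ($P_q$ R).

Each open sequent now has a consequent $P_{q'}(t,u,y')$, and $Nt$ and $Nu$ follow from its antecedent by finite proofs. After cuts on these atoms and weakening, it is a substitution instance of $U_{q'}$. We continue until every open leaf is a repeated $U_{q'}$, which becomes a bud. The $T$ atom gives a trace that progresses on every cycle.

Finally, $S_n$ follows from $U_{q_0}$ by (Subst) and cuts on $N0$ and $Ns^n0$. ∎

**Lemma 4.8.** Let $\mathcal D$ be any cut-free $\mathtt{LKID}^\omega$ proof of $S_n$. Then ($H$ R) occurs in $\mathcal D$ if and only if the machine halts from $(q_0,n,0)$.

*Proof.* By induction on height, the antecedents in $\mathcal D$ consist of equations and $T$ atoms, and the consequents consist of $P_q$ atoms and $H$ atoms. So the only possible rules are (Weak), (Subst), (= L), (Case $T$), ($P_q$ R) and ($H$ R).

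Suppose that the machine does not halt. Interpret terms in $\mathbb N$, with $0,s$ standard, $c$ as $0$, and $g$ as the identity. We show that every node has an assignment with the following properties.

- The equations in the antecedent are true, and the argument of each $T$ atom has value $0$.
- Each formula in the consequent has the form $P_q(t,u,w)$, where $q$ and the values of $t,u$ form a configuration reached from $(q_0,n,0)$.

At the root, assign $0$ to $y$. For (Weak) and (= L), keep the assignment. For (Subst), compose it with the substitution. For (Case $T$), assign $0$ to the eigenvariable; the new equation is then true in either premise. For ($P_q$ R), we have $q\ne h$, so a new atom describes the next configuration. Hence $H$ never occurs in a consequent, and ($H$ R) is not used.

Conversely, suppose that the machine reaches $h$ after $m$ steps, and that ($H$ R) is not used. Then $\mathcal D$ is also a proof for the set $\Phi^-$ obtained by deleting the production $Hy$. Take the standard model of $\Phi^-$ on $\mathbb N$ in which $0,c$ are zero and $s,g$ are the successor. Here $T$ is total and $H$ is empty.

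In this model, $P_q(a,b,j+1)$ holds exactly when $q\ne h$ and $P_{q'}(a',b',j)$ holds for the next configuration $(q',a',b')$. Hence $P_{q_0}(n,0,m+1)$ is false, and so $S_n$ is not valid. This contradicts soundness. ∎

### 4.5 Induction by a tracked loop

We now work in the language of arithmetic, under the hypothesis $\mathrm{Ar}^{\mathsf L}$.

For every term $t$, Lemma 4.5 (1) gives $(Nt)^{\mathsf L}$ and $(t+0=t)^{\mathsf L}$. From the latter, Lemma 4.5 (3) gives $(t=t)^{\mathsf L}$. Hence the translation $*$ respects classical logic with equality, and no (Cut) step is needed for this.

**Lemma 4.9.** For every second-order formula $A(x)$, the translation of its induction axiom is derivable from $\mathrm{Ar}^{\mathsf L}$ without (Cut), using one nonterminal $I_A$. The equation for $I_A$ contains just one nonterminal occurrence, which is a tail call of $I_A$.

*Proof.* Let $\sigma(x)=A(x)^*$, with other free variables $\bar p$. Take

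$$I_A:\forall\bar p.\ \sigma(0)\to\forall x(\sigma(x)\to\sigma(sx))\to\forall x\big({\sim}\sigma(x)\to[Nx\vdash\ ]\big)$$

with the equation $I_A\,\bar p\,z\,f\,x\,k=\mathrm{Case}_N(E_0,\ \lambda y.E_1)$, where

$$
\begin{aligned}
E_0&=\mathrm{move}\big(\lambda e.\ k\,(c_0\,e\,z)\big),\\
E_1&=\mathrm{move}\big(\lambda e.\ I_A\,\bar p\,z\,f\,y\,(\lambda v.\,k\,(c_1\,e\,(f\,y\,v)))\big).
\end{aligned}
$$

The first move has the conclusion $[x=0\vdash\ ]$ and the premise $\mathsf L(x=0)\to\bot$. The second has the conclusion $[x=sy,Ny\vdash\ ]$ and the premise $\mathsf L(x=sy)\to[Ny\vdash\ ]$. The expressions $c_0e:\sigma(0)\to\sigma(x)$ and $c_1e:\sigma(sy)\to\sigma(x)$ come from Lemma 4.5 (3).

Now let $z,f,x$ and $k:{\sim}\sigma(x)$ be given. From $(Nx)^{\mathsf L}$ we obtain a token, and a move reduces $\bot$ to $[Nx\vdash\ ]$. This is closed by $I_A\,\bar p\,z\,f\,x\,k$. Hence we have ${\sim}{\sim}\sigma(x)$, and so $\sigma(x)$. ∎

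**Proposition 4.10.** Let $S$ be arithmetical. If $\mathsf{ACA}$ proves $S^\flat$, then $S$ has an $\mathtt{RLKID}^\omega$ proof. If $\mathsf{PA}$ proves $S^\flat$, then $S$ has a cut-free one.

*Proof.* Let $S$ be $\Gamma\vdash\Delta$. The start symbol stores $S$ and leaves the goal $\bot$. In particular $\mathrm{Ar}^{\mathsf L}$ is available. Lemma 4.5 (1) gives $A^*$ for $A\in\Gamma$ and ${\sim}B^*$ for $B\in\Delta$.

Thus we have the translations of Robinson's axioms. Lemma 4.9 gives those of the induction axioms. The translation of a comprehension axiom is $\exists X\forall x((Xx)^{\mathsf L}\leftrightarrow B^*)$. With the witness $\lambda x.B$, it follows from Lemma 4.5 (1) and (2). This is the only use of (Cut).

Translating the given proof, we derive $(S^\flat)^*$. Since $(Nt)^{\mathsf L}$ and $(t=t)^{\mathsf L}$ both hold, replacing $Nt$ by $t=t$ does not change a translation up to equivalence. So we obtain $\bot$. Any parameters left free are instantiated arbitrarily.

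The original nonterminals are the start symbol, which is never called, and the $I_A$. By Lemma 3.9 and Remark 3.10, every infinite path eventually repeats the tail call of a single $I_A$. Each round consists of $\mathrm{id}$, $\mathrm{Case}_N$ and a move. The explicit $N$ atom is tracked through these steps with one strict edge. ∎

### 4.6 Certificates

In this subsection, fix a scheme over any $\Phi$.

The graphs $g_{F,j}$ generate a finite semigroup under composition. An edge of a composite is strict if some sequence of edges producing it contains a strict edge. Call a graph $g$ *bad* if $gg=g$ and $g$ has no strict edge from a position to itself.

Let $\mathcal B$ be the Büchi automaton that guesses a bad graph $g$ and a factorization $uv_1v_2\cdots$ of its input in which each block $v_i$ is nonempty and has graph $g$. Its transitions carry a bit, which is $1$ exactly at the ends of blocks. It accepts if infinitely many bits are $1$.

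A *measure* on an infinite word assigns a natural number to each position at each time. The numbers must not increase along edges, and must decrease along strict edges.

**Lemma 4.11.** $\mathcal B$ accepts a word if and only if the word has no progressing tracked trace. Moreover, $\mathsf{ACA}_0$ proves that $\mathcal B$ accepts every word that has a measure.

*Proof.* Colour each pair of times by the graph of the subword between them. By Ramsey's theorem, the word has a factorization whose blocks all have the same idempotent graph $g$. If $g$ has a strict loop, then there is a progressing tracked trace, and there is no measure. So if there is no such trace, or if there is a measure, then $g$ is bad and $\mathcal B$ accepts. This argument is available in $\mathsf{ACA}_0$ by Fact 2.2 (1).

Conversely, suppose that the blocks have a bad graph $g$. A progressing tracked trace would visit the same position at two block boundaries, with a strict edge between them. Then a power of $g$, which equals $g$, would have a strict loop. ∎

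A *configuration* is a pair $(M,q)$, where $M$ is a closed skeleton term of type $o$ and $q$ is a state of $\mathcal B$. A transition from $q$ to $q'$ on $(F,j)$ takes $(F\bar U,q)$ to $(B_{F,j}[\bar U],q')$, where $[\bar U]$ substitutes the arguments for the parameters.

An *accepting run* is an infinite sequence of such transitions from the initial configuration $(F_0,q_{\mathrm{in}})$, with infinitely many bits $1$. By Lemma 4.11, the scheme is an $\mathtt{RLKID}^\omega$ proof exactly when there is no accepting run.

A *profile* of the simple type $\sigma_1\to\cdots\to\sigma_n\to o$ is a tuple $(Z_1,\dots,Z_n;q)$. Here $q$ is a state, and $Z_i$ is a set of pairs $(\pi,c)$ with $\pi$ a profile of $\sigma_i$ and $c\in\{0,1\}$. Each type has finitely many profiles. We also write this tuple as $(Z_1,\dots,Z_m;\pi')$, where $\pi'=(Z_{m+1},\dots,Z_n;q)$. Informally, $Z_i$ lists the ways in which the $i$th argument is used, and $c$ records whether a bit $1$ occurs before that use.

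Let $E$ be a set of triples $(h,\pi,b)$, with $h$ a variable or a nonterminal. By recursion on terms, we define $E\Vdash_b hK_1\cdots K_m:\pi$ to hold if there are $Z_1,\dots,Z_m$ such that

- $(h,(Z_1,\dots,Z_m;\pi),b)\in E$, and
- $E\Vdash_{\max(b,c)}K_i:\pi'$ for all $i$ and all $(\pi',c)\in Z_i$.

**Definition 4.12 (Certificate).** Let $W$ be a set of pairs $(F,\pi)$, where $\pi$ is a profile of the type of $F$, and let $\mathrm{rk}:W\to\{0,\dots,|W|\}$. For $(F,\pi)\in W$ with $\pi=(Z_1,\dots,Z_n;q)$, let $E_{F,\pi}$ consist of

- $(\xi_i,\pi',c)$ for $(\pi',c)\in Z_i$,
- $(G,\pi',1)$ for $(G,\pi')\in W$, and
- $(G,\pi',0)$ for $(G,\pi')\in W$ with $\mathrm{rk}(G,\pi')<\mathrm{rk}(F,\pi)$.

We call $(W,\mathrm{rk})$ a *certificate* if $(F_0,q_{\mathrm{in}})\in W$ and the following holds for each such $(F,\pi)$. There is a transition from $q$ to some $q'$, on some letter $(F,j)$ and with some bit $b$, such that $E_{F,\pi}\Vdash_b B_{F,j}:q'$.

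There are finitely many candidates, so it is decidable whether a certificate exists.

**Lemma 4.13.** If there is a certificate, then there is an accepting run.

*Proof.* A closed term $GU_1\cdots U_m$ *has* profile $\pi$ if there is $(G,(Z_1,\dots,Z_m;\pi))\in W$ such that each $U_i$ has every profile listed in $Z_i$. A configuration $(M,q)$ is *typed* if $M$ has profile $q$. A configuration is *live* if it reaches a typed configuration by finitely many transitions, at least one of which has bit $1$.

We define two more notions by recursion on simple types.

- $U$ *realizes* $(Z_1,\dots,Z_n;q)$ if it has this profile and $(UU_1\cdots U_n,q)$ is live whenever each $U_i$ fits $Z_i$.
- $U$ *fits* $Z$ if it has $\pi$ for every $(\pi,1)\in Z$, and realizes $\pi$ for every $(\pi,0)\in Z$.

Two facts about application follow directly. If $U$ has $(Z;\pi)$ and $V$ has every profile listed in $Z$, then $UV$ has $\pi$. If $U$ realizes $(Z;\pi)$ and $V$ fits $Z$, then $UV$ realizes $\pi$.

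We show by induction on rank that $F$ realizes $\pi$ for each $(F,\pi)\in W$. Let $\pi=(Z_1,\dots,Z_n;q)$, and let each $U_i$ fit $Z_i$. We claim:

> If $E_{F,\pi}\Vdash_c K:\pi'$, then $K[\bar U]$ has $\pi'$, and it realizes $\pi'$ when $c=0$.

We prove this by induction on $K=hK_1\cdots K_m$. The term $h[\bar U]$ has the profile assigned to it, and realizes it when $c=0$. For a variable this holds since $U_i$ fits $Z_i$. For a nonterminal it holds by the induction on rank. By the induction on $K$, the arguments $K_i[\bar U]$ have the required profiles, and they fit the required sets when $c=0$. The two facts about application give the claim.

Apply the claim to the transition given by the certificate. The successor of $(F\bar U,q)$ is typed, and it is live if the bit is $0$. For either bit, $(F\bar U,q)$ is live. This completes the induction on rank.

By induction on terms, every closed term now realizes each profile that it has. Hence every typed configuration is live. The initial configuration is typed, so iterating gives an accepting run. ∎

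**Lemma 4.14.** $\mathsf{ACA}_0$ proves that if there is an accepting run, then there is a certificate.

*Proof.* We argue in $\mathsf{ACA}_0$. Let $(M_t,q_t)_{t\ge0}$ be an accepting run. For $t<u$, let $b(t,u)$ be the largest bit on the transitions from time $t$ to time $u$. Let $d(t)$ be the number of transitions from time $t$ that precede the next bit $1$.

Call $U$ a *prefix at* $t$ if $M_t=UU_1\cdots U_n$ for some $n\ge0$. In that case put $\pi(U,t)=(Z_1,\dots,Z_n;q_t)$, where

$$Z_i=\{(\pi(U_i,u),\,b(t,u))\mid u>t,\ U_i\text{ is a prefix at }u\}.$$

This is a recursion on the simple type of $U$. Only finitely many types occur, and they are fixed by the scheme. So $\pi(U,t)$ is defined by an arithmetical formula with the run as a parameter.

Let $W$ consist of the pairs $(F,\pi(F,t))$ where $F$ is the head of $M_t$. For each member of $W$, take the least $d(t)$ among the times $t$ that produce it. Let $\mathrm{rk}$ renumber these values in increasing order. Clearly $(F_0,q_{\mathrm{in}})\in W$.

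Take $(F,\pi)\in W$ and a time $t$ attaining its least value. Let $M_t=F\bar U$ and $M_{t+1}=B_{F,j}[\bar U]$. For each subterm $K$ of $B_{F,j}$, we claim:

> If $u>t$ and $K[\bar U]$ is a prefix at $u$, then $E_{F,\pi}\Vdash_{b(t,u)}K:\pi(K[\bar U],u)$.

We use induction on $K=hK_1\cdots K_m$. The term $h[\bar U]$ is also a prefix at $u$, and its profile there has the form

$$\pi(h[\bar U],u)=(Z'_1,\dots,Z'_m;\pi(K[\bar U],u)).$$

Each member of $Z'_i$ is $(\pi(K_i[\bar U],v),b(u,v))$ for some $v>u$ at which $K_i[\bar U]$ is a prefix. Since $b(t,v)=\max(b(t,u),b(u,v))$, the induction hypothesis gives the required judgements for the $K_i$.

It remains to show that $(h,\pi(h[\bar U],u),b(t,u))\in E_{F,\pi}$. If $h=\xi_i$, this holds by the definition of $\pi=\pi(F,t)$. If $h$ is a nonterminal, it is the head of $M_u$, so $(h,\pi(h,u))\in W$. If in addition $b(t,u)=0$, then $d(u)<d(t)$, so this pair has smaller rank than $(F,\pi)$. This proves the claim.

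The case $K=B_{F,j}$ and $u=t+1$ is the condition in Definition 4.12. ∎

### 4.7 Soundness in arithmetic

**Proposition 4.15.** Fix an $\mathtt{RLKID}^\omega$ proof of an arithmetical sequent $S$. Then $\mathsf{ACA}_0$ proves the following: if some satisfaction class covers the formulas of the generated tree and their subformulas, then $S^\flat$ holds.

*Proof.* There is no accepting run, so by Lemma 4.13 there is no certificate. This is a finite check, and hence $\mathsf{ACA}_0$ proves it. By Lemma 4.14, $\mathsf{ACA}_0$ proves that there is no accepting run. The generated tree is primitive recursive, and the syntactic induction in Lemma 3.6 can be carried out in $\mathsf{PA}$.

Now argue in $\mathsf{ACA}_0$, and suppose that $S^\flat$ fails. Then the root is false under some assignment. Given a node that is false under an assignment, we choose a false premise as follows.

- For (Subst), compose the assignment with the substitution.
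- For ($\forall$ R) and ($\exists$ L), give the eigenvariable the least value that makes the premise false.
- For (Case $N$) with principal formula $Nt$, take the premise for $N0$ if $t$ has value $0$. Otherwise take the other premise, and give its eigenvariable the predecessor of the value of $t$.
- For any other rule, keep the assignment and take the first false premise.

A rule without premises has a true conclusion. So this defines an infinite path, which exists as a set by arithmetical comprehension.

At each node of the path, assign the value of $t$ to each explicit antecedent position holding an atom $Nt$. Assign $0$ to the other positions. The value is unchanged along a non-progressing trace pair; for (= L) this uses the truth of the principal equation. It decreases along a progressing pair. Hence the word of the path has a measure. By Lemma 4.11 there is an accepting run, which is a contradiction. ∎

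### 4.8 Proof of main theorems

*Proof of Theorem 4.2.* (1) The construction of Section 4.3 is effective, so this is Proposition 4.6.

(2) Take the set $\Phi$ of Section 4.4. By Lemma 4.7, every $S_n$ is provable in $\mathtt{CLKID}^\omega$. Suppose that an effective subsystem contains a cut-free proof of every $S_n$. Given $n$, enumerate its indices until one has the conclusion $S_n$ and does not use (Cut). Then decide whether that proof uses ($H$ R). By Lemma 4.8, this decides whether the machine halts from $(q_0,n,0)$, which is impossible. ∎

*Proof of Theorem 4.3.* By Lemmas 4.11, 4.13 and 4.14, a scheme is an $\mathtt{RLKID}^\omega$ proof if and only if it has no certificate. This is decidable.

(1) Trivially (a) implies (b). Proposition 3.8 shows that (c) implies (b), and Proposition 4.10 shows that (d) implies (a). Also (d) implies (c), since $\mathtt{CLKID}^\omega$ derives the induction rule for $N$ [7] and the antecedent contains $\mathrm{Ar}$.

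Assume (b). Let $d$ bound the depths of the formulas of $S$ and of the cut formulas written in the scheme. These cut formulas have no predicate variables, so instantiation does not change their depth. No rule other than (Cut) increases the maximal depth from conclusion to premise. Hence, provably in $\mathsf{PA}$, all formulas in the tree have depth at most $d$. By Fact 2.2 (2) and Proposition 4.15, $\mathsf{ACA}_0$ proves $S^\flat$. Conservativity gives (d).

(2) The "if" part is Proposition 4.10. Conversely, let $S$ be provable in $\mathtt{RLKID}^\omega$, and let $(\mathcal M,\mathcal S)$ be a model of $\mathsf{ACA}$. Let $\mathcal S'$ consist of the subsets of $\mathcal M$ that are definable in $(\mathcal M,\mathcal S)$ by second-order formulas with parameters.

The family $\mathcal S'$ is closed under arithmetical comprehension. Its members satisfy induction, since $\mathsf{ACA}$ has full induction. So $(\mathcal M,\mathcal S')$ is a model of $\mathsf{ACA}_0$. By Fact 2.2 (3), it contains a satisfaction class for all formulas. Proposition 4.15 gives $\mathcal M\models S^\flat$. By the completeness theorem, $\mathsf{ACA}$ proves $S^\flat$. ∎

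We now compare these arguments with that of [16]. There the contradiction comes from finding infinitely many nodes in a finite proof figure. It depends on regularity, and Example 3.11 shows that the counterexample disappears when regularity is relaxed. Lemma 4.8 instead applies to every cut-free infinite proof, however it is presented.

The cuts in Lemma 4.7 only assert that the new counter values satisfy $N$. In an arithmetical sequent such facts come from $\forall x\,Nx$ by ($\forall$ L). This is why Theorem 4.2 (2) does not conflict with Theorem 4.3 (1).

## 5 Conclusion

We have determined how far cut can be eliminated in effective systems between $\mathtt{CLKID}^\omega$ and $\mathtt{LKID}^\omega$. Recursion schemes reduce all cuts of cyclic proofs to atomic ones, and in general no effective system does better. Over arithmetic, $\mathtt{RLKID}^\omega$ has the strength of $\mathsf{PA}$ without cut and of $\mathsf{ACA}$ with cut.

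In our translations the eliminated cut formulas no longer occur as cuts in the generated proof, but they survive in the types of the scheme. So these results do not remove the need to discover lemmas in proof search.

Three problems remain: (1) to determine the strength of $\mathtt{RLKID}^\omega$ for each fixed order of the skeleton, (2) to characterize the cyclic proofs whose atomic cuts can also be removed by a scheme, as in Example 3.11, and (3) to extend the results to separation logic and to nested least and greatest fixed points.
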